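\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Gpd}{\mathcal{G}}
\newcommand{\Rm}{R_{\mathrm{mult}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Syp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\sym}{\mathrm{sym}}
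\newcommand{\Vpr}{V_{\mathrm{pr}}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{Multiplicative multivectors on proper Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced space $\Rm^k$ of a Lie groupoid consists of the multiplicative $k$-vectors modulo the exact ones. We study it for proper groupoids with singular orbits, under hypotheses that involve only the principal isotropy group $H$ and the codimension one strata of the orbit space. If the normal spheres of these strata have dimension at most two, we compute $\Rm^k$ for every $k\geqslant1$: it is the space of vector fields on the orbit space with values in invariant isotropy $(k-1)$-vectors. If $H$ is semisimple, we prove a Whitehead lemma: every multiplicative bivector is exact, except for obstructions carried by codimension one strata of type $\SO(4)$, $\SU(3)$, $G_2$ or $\Syp(n)$, $n\geqslant2$. When these obstructions vanish, this classifies the $(+1)$-shifted Poisson structures on the quotient stack. Finally, $\Rm^k=0$ for $k>\dim H+1$ on every proper groupoid.
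\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of Poisson structures on compact Lie groups starts from the fact that every multiplicative bivector is exact, and so comes from an $r$-matrix \cite{LW}. Proper Lie groupoids are the natural generalization of compact groups. Their higher cohomology with coefficients in a representation vanishes \cite{Cr}, and one might expect their multiplicative multivectors to be equally simple. But a groupoid has an adjoint representation only up to homotopy, and averaging leaves a problem about the singularities of the anchor. This paper addresses that problem.

\subsection{Reduced space and symbol}
Let $\Gpd\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$ and anchor $\rho$. The map
\[
T\colon\Gamma(\wedge^kA)\to\mathfrak{X}^k_{\mathrm{mult}}(\Gpd),\qquad T(\tau)=\overrightarrow{\tau}-\overleftarrow{\tau},
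\]
underlies the Lie $2$-algebra of multivector fields on the stack $[M/\Gpd]$ of Bonechi, Ciccoli, Laurent-Gengoux and Xu \cite{BCLX}. Its kernel $\cI^k$ and its cokernel $\Rm^k$ are Morita invariants. The kernel consists of the invariant sections of $\wedge^k\ker\rho$. The cokernel is the \textbf{reduced space} of Chen, Lang and Liu \cite{CLL}. They computed it for transitive groupoids, and in general they embedded it, for $1\leqslant k\leqslant\operatorname{rank}A$, in the first cohomology of the jet groupoid.

Let $X=M/\Gpd$, so that $\cI^0=C^\infty(X)$ is the algebra of invariant functions. A \textbf{vector field on $X$ with values in $\cI^{k-1}$} is a linear map $D\colon C^\infty(X)\to\cI^{k-1}$ such that, for all $x\in M$,
\begin{equation}\label{adm}
d_xf=0\quad\Longrightarrow\quad (Df)(x)=0 .
\end{equation}
Such a map is a derivation. We denote the space of these maps by $\cD^k$. If $\pi$ is the $TM\otimes\wedge^{k-1}A$-component along $M$ of a multiplicative $k$-vector $\Pi$, then $\iota_{df}\pi=\pm[\Pi,t^*f]|_M$. This defines the \textbf{symbol}
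\[
\sym\colon\Rm^k\to\cD^k,\qquad \sym[\Pi](f)=\iota_{df}\pi .
\]

\subsection{Main results}
From now on $\Gpd$ is proper, $X$ is connected and $k\geqslant1$. For $x\in M$, the compact isotropy group $K_x$ acts on the normal space $N_x$ to the orbit. Write $N_x=N_x^{K_x}\oplus N'_x$. The point $x$ is \textbf{principal} if $N'_x=0$. All principal points have the same isotropy group $H$ up to isomorphism, and we denote its Lie algebra by $\fh$.

We call $x$ a \textbf{wall point} if $N'_x\neq0$ and $K_x$ acts transitively on the unit sphere $S^m\subset N'_x$. Then $N'_x$ is a \textbf{wall representation}, $m$ is its \textbf{multiplicity}, and the identity component of the image of $K_x$ in $\mathrm{O}(N'_x)$ is its \textbf{type}. The wall points project onto the codimension one strata of $X$, which we call \textbf{walls}.

\begin{theorem}\label{A}
If all walls have multiplicity at most $2$, then $\sym\colon\Rm^k\to\cD^k$ is an isomorphism for every $k\geqslant1$.
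\end{theorem}

Nothing is assumed about strata of higher codimension. The theorem applies, for instance, to every proper symplectic or quasi-symplectic groupoid, since its normal representations are coadjoint. The bound $2$ cannot be raised. For $\SU(2)\ltimes\CC^2$ the invariant field $v\mapsto iv$ has zero symbol. It is not exact, because an equivariant map $\CC^2\to\su(2)$ vanishes at the origin.

For bivectors we can allow walls of any multiplicity.

\begin{theorem}\label{B}
Suppose that $\fh$ is semisimple or zero. Each wall $W$ carries a vector bundle $\cE_W$, whose fibre at a wall point $x$ is the $K_x/K_x^0$-fixed part of a space of the following dimension:
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&\SO(4)\text{ on }\RR^4&\SU(3)\text{ on }\CC^3&G_2\text{ on }\RR^7&\Syp(n)\text{ on }\HH^n,\ n\geqslant2&\text{other}\\ \hline
\text{dimension}&1&2&1&3&0
\end{array}
\]
There is an injective map $\Rm^2\to\prod_W\Gamma(\cE_W)$ whose image contains the compactly supported sections of each $\cE_W$. In particular, every multiplicative bivector is exact if and only if all $\cE_W$ are zero.
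\end{theorem}

We call $W$ \textbf{exceptional} if $\cE_W\neq0$. A wall of one of the four listed types is exceptional whenever $K_x$ is connected.

\begin{corollary}\label{Poisson}
\begin{enumerate}
\item Suppose that $\fh$ is semisimple or zero and no wall is exceptional. Then the Poisson groupoid structures on $\Gpd$ are the bivectors $T(r)$ with $[r,r]\in\cI^3$, and $r$ is unique. The $(+1)$-shifted Poisson structures on $[M/\Gpd]$, in the sense of \cite{BCLX}, are in bijection with $\cI^3$.
\item Suppose that $H$ is connected and $\Gpd$ is not transitive. Then $\Rm^2=0$ if and only if $\fh$ is semisimple or zero and no wall is exceptional.
\end{enumerate}
\end{corollary}

The last result needs no hypothesis on the walls. It replaces the obvious bound $\operatorname{rank}A+1$ by a Morita invariant one.

\begin{theorem}\label{C}
We have $\Rm^k=0$ for all $k>\dim H+1$.
\end{theorem}

If the source fibres are connected and simply connected, the universal lifting theorem \cite{ILX} transfers these computations to the reduced space of differentials on $A$. We do not compute $\Rm^k$ in every case. In the presence of walls of multiplicity at least $3$, we leave open the degrees $3\leqslant k\leqslant\dim H+1$, the size of $\Rm^2$ when $\fh$ has a centre, and the kernel of the symbol for $k=1$.

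\subsection{Relation to earlier work}
For $k=1$ the symbol is always surjective. This is Schwarz's lifting theorem \cite{Sch80}, carried over to proper groupoids in \cite{dMHV}. (Injectivity is also stated there, but the example $\SU(2)\ltimes\CC^2$ shows that it requires a hypothesis.) For the adjoint action, injectivity in degree one goes back to Dixmier \cite{Dix}. Theorem \ref{A} gives statements of both kinds in every degree. For regular Lie algebroids, differentials can be studied through the adjoint representation up to homotopy \cite{AC}. For groups, the classification of shifted Poisson structures is due to Safronov \cite{Saf}.

Our local model is one strand of the Koszul complex of a moment map. The whole complex is a resolution for $1$-large representations \cite{HS}. For the adjoint action, a polynomial counterpart of Theorem \ref{A} can be read off from the formula of Li, Nadler and Yun for functions on the derived commuting stack \cite{LNY}. We use neither result, and our theorems concern arbitrary slice representations. The induction over slices, combined with extension across the null cone, is borrowed from \cite{Sch80}.

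\subsection{Outline of the paper}
Section \ref{pre} reduces the problem to linear actions. Section \ref{kernel} gives a condition under which the kernel of the symbol is detected on the walls. Theorem \ref{A} is proved in Section \ref{small}, and the remaining results in Section \ref{exc}. Appendix \ref{app} states the classical theorems (A1)--(A5) that we use.

\section{Preliminaries}\label{pre}

\subsection{Localization}
The map $T$ is $C^\infty(X)$-linear, and $X$ has smooth partitions of unity \cite{CM}. Hence $\cI^k$, $\Rm^k$ and $\cD^k$ are the global sections of fine sheaves on $X$, and the symbol is a map of sheaves.

The symbol is also Morita invariant. Indeed, for a pullback along a surjective submersion, the projectable elements compute $\ker T$ and $\operatorname{coker}T$ of both groupoids \cite[\S2.2]{BCLX}, and the symbol commutes with projection. By the linearization theorem \cite{CS}, local statements near the orbit of $x$ may therefore be checked on $K_x\ltimes N_x$.

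\subsection{Action groupoids}
Let a compact group $K$ act on $M$, and put $\mu=\rho^*\colon T^*M\to\fk^*$. Let $C^{k,j}$ be the space of smooth equivariant maps $T^*M\to\wedge^{k-j}\fk$ that are homogeneous polynomials of degree $j$ on the fibres. Contraction $\partial=\iota_\mu$ gives a complex
\begin{equation}\label{cx}
C^{k,0}\xrightarrow{\ \partial\ }C^{k,1}\xrightarrow{\ \partial\ }C^{k,2}\longrightarrow\cdots .
\end{equation}
A \textbf{cycle} will always mean a closed element $\pi$ of $C^{k,1}$. Its symbol is $f\mapsto\pi(df)$. In the language of \cite{CLL}, cycles are the invariant $\rho$-compatible $k$-tensors, and the first arrow is $D_\rho$.

\begin{lemma}\label{ind}
Let $M=K\times_LS$ for a closed subgroup $L$. Then the complex \eqref{cx} of $(K,M)$ is the direct sum of that of $(L,S)$ and an acyclic complex, compatibly with symbols. The same holds for regular maps, complex reductive groups and smooth affine $S$.
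\end{lemma}
\begin{proof}
Restrict to $S$ and choose an $L$-stable complement $\mathfrak m$ of $\mathfrak l$ in $\fk$. Along $S$, the two-term complex $\fk\to TM$ is the sum of $\mathfrak l\to TS$ and $\mathrm{id}\colon\mathfrak m\to\mathfrak m$. Now \eqref{cx} consists of the invariant sections of its $k$-th graded exterior power, and every summand involving $\mathfrak m$ is contractible.
\end{proof}

\begin{proposition}\label{model}
For $\Gpd=K\ltimes M$, the spaces $\cI^k$ and $\Rm^k$ are the cohomology of \eqref{cx} in degrees $0$ and $1$, and the two notions of symbol agree.
\end{proposition}
\begin{proof}
Multiplying both $K$ and $M$ by a torus changes neither side, so assume $k\leqslant\dim K$. By \cite[Theorem 5.5]{CLL}, multiplicative $k$-vectors correspond to pairs $(c,\pi)$. Here $\pi$ is $\rho$-compatible, and $c$ is a $\wedge^kA$-valued $1$-cocycle on the jet groupoid whose restriction to the isotropy jets is a prescribed cocycle $U_\pi$. The map $\pi\mapsto U_\pi$ is natural and injective, and $T(\tau)$ corresponds to $(-d\tau,D_\rho\tau)$.

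The jets of constant bisections form a copy of $K\ltimes M$, on which $c$ is a coboundary by averaging. After subtracting some $T(\tau)$, we may assume that $c$ vanishes there. Every jet is uniquely a product $hg$ of an isotropy jet and a constant one, and then $c(hg)=U_\pi(h)$. This formula defines a cocycle exactly when $U_\pi$ is equivariant, that is, when $\pi$ is invariant. Finally, $d\tau$ vanishes on constant bisections exactly when $\tau$ is invariant.
\end{proof}

For a trivial action $\partial=0$. Hence the symbol is an isomorphism near principal points.

\subsection{Polynomial cycles and slices}
Let $V$ be an orthogonal $K$-module, and put $q(x)=|x|^2$. We identify $T^*V$ with $V\times V$, so that $\langle\mu(x,\xi),b\rangle=\langle bx,\xi\rangle$ for $b\in\fk$. Put
\[
G=K_\CC,\qquad \cO=\CC[V_\CC]^G,\qquad d=\dim V/K,\qquad c=\operatorname{codim}\cN,
\]
where the null cone $\cN\subset V_\CC$ is the zero set of the invariants without constant term. For $a\in\cO$ we write $V_a=\{a\neq0\}\subset V_\CC$. Equivariant maps on $V_\CC$ are called \textbf{covariants}.

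Using complex polynomials in place of smooth maps, we obtain $\cO$-modules $I^k(V)$, $R^k(V)$ and $D^k(V)$. In the last one, \eqref{adm} is imposed at real points. We put
\[
E^k(V)=\ker\bigl(\sym\colon R^k(V)\to D^k(V)\bigr),
\]
and use the same notation for real forms. If $V=V^K\oplus V'$, then
\begin{equation}\label{triv}
R^k(V)=\CC[V^K]\otimes\bigl(R^k(V')\oplus V^K\otimes I^{k-1}(V')\bigr).
\end{equation}
The same formula holds for $D^k$, and the symbol is the identity on the second summand.

Let $y\in V_\CC$ have closed orbit, with stabilizer $L$ and slice representation $S$. By (A2) and Lemma \ref{ind}, the polynomial complex of $V$ becomes that of $S_a$, up to an acyclic summand, after an \'etale base change. We call this a \textbf{slice chart}.

\begin{lemma}\label{slice}
\begin{enumerate}
\item After moving $y$ in its orbit, there is $x\in V$ with $L=(K_x)_\CC$ and $S\cong N_x\otimes\CC$.
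\item If $D\in D^k(V)$, then its pullback to $S_a$, multiplied by a high power of $a$, lies in $D^k(N_x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (A3) we may take $y=u+iv$ with $v\perp\fk u$ and $L=(K_u\cap K_v)_\CC$. Put $x=u+\epsilon v$ with $\epsilon>0$ small. Then $K_x=K_u\cap K_v$, and both slices are complements of $\fg/\mathfrak l$ in the $L$-module $V_\CC$.

(2) Derivations pull back along \'etale maps, and real points of $S_a$ go to points with closed orbit. So it suffices to prove \eqref{adm} at every point with closed orbit, say at $y$. Let $p_i$ generate $\cO$. Consider the open subset of $V_\CC^L$ where orbits are closed and the stabilizer is $L$. On it the $dp_i$ have constant rank $\dim S^L$. The requirement that the $Dp_i$ satisfy all linear relations among the $dp_i$ is therefore Zariski closed there. It holds at the real points, which are dense by (1).
\end{proof}

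Let $\Vpr\subset V_\CC$ be the dense open set of points with closed orbit and trivial slice representation. Fix an invariant inner product on $\fk$. For $y\in\Vpr$ the stabilizer $\fg_y$ is conjugate to $\fh_\CC$, so there is an orthogonal projection $P_y\colon\wedge^\bullet\fg\to\wedge^\bullet\fg_y$, depending regularly on $y$. The kernel of $\partial$ on $\wedge^k\fg$ at any point $y$ is $\wedge^k\fg_y$. Slice charts show that a cycle $\pi$ with zero symbol is locally exact over $\Vpr$. Hence there is a unique regular covariant $r$ on $\Vpr$ with
\[
\partial r=\pi,\qquad Pr=0 .
\]
We call $r$ the \textbf{potential} of $\pi$.

\section{The kernel of the symbol}\label{kernel}

\subsection{Codimension of the null cone}
Put $Y=V^{\fh}$ and $\bar K=N_K(\fh)^0/H^0$. Let $\ell$ be the rank of $\bar K$, and let $z$ be the dimension of the zero weight space of $\bar K$ in $Y$.

\begin{lemma}\label{codim}
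We have $2c\geqslant d+\ell+z$. In particular, $d\geqslant2$ implies $c\geqslant2$.
\end{lemma}
\begin{proof}
As an $H$-module, $V\cong\fk/\fh\oplus\RR^d$, so $\dim Y=\dim\bar K+d$. By (A2), $\cN\cap Y_\CC$ is the null cone of $\bar K_\CC$. Its codimension in $Y_\CC$ is at most $c$, since every component of $\cN$ contains $0$.

By the Hilbert--Mumford criterion, this null cone is swept out by finitely many subspaces, each the sum of the positive weight spaces of a cocharacter. Such a subspace is stable under a Borel subgroup. Its dimension is at most $(\dim Y-z)/2$, because the weights of a real module are symmetric. Thus
\[
\dim(\cN\cap Y_\CC)\leqslant\tfrac12(\dim\bar K-\ell)+\tfrac12(\dim Y-z),
\]
which gives the inequality. For the last assertion, note that $\ell=0$ forces $z=d$.
\end{proof}

\begin{lemma}\label{hartogs}
A rational covariant that is regular on $\Vpr$ and at all real wall points is polynomial.
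\end{lemma}
\begin{proof}
Otherwise its polar set contains a minimal $G$-stable hypersurface $F$. Take a closed orbit $Gy$ over a general point of the image of $F$ in $V_\CC\git G$, and write its slice as $S=S^L\oplus S'$. We have $S'\neq0$ because $F$ misses $\Vpr$. Near this point the image of $F$ lies in a single stratum. So, in the slice chart, $F$ is a hypersurface contained in $S^L\times\cN(S')$.

Thus $\cN(S')$ has codimension one. By Lemma \ref{codim}, the real point $x$ of Lemma \ref{slice}(1) is a wall point. Moreover, the hypersurface is a union of components of $S^L\times\cN(S')$, so it contains $S^L\times\{0\}$ near the origin. The image of $F$, being closed, then contains the whole irreducible stratum of $y$. Since $F$ contains all closed orbits over its image, $x\in F$. This is a contradiction.
\end{proof}

\subsection{Detection on the walls}
We say that a wall representation is \textbf{split in degree $k$} if $Pr$ is polynomial for every polynomial covariant $r$ with values in $\wedge^k\fg$. This holds trivially if $(\wedge^k\fh)^H=0$, for then $Pr=0$.

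\begin{lemma}\label{pot}
Suppose that the wall representations of $V$ are split in degree $k$. Let $\pi$ be a polynomial cycle with zero symbol, such that every real wall point lies in some $V_a$ on which $\pi$ is exact. Then the potential of $\pi$ is polynomial. The local exactness is automatic if $E^k=0$ for all wall representations.
\end{lemma}
\begin{proof}
Write $\pi=\partial r$ near a wall point $x$. In the slice chart at $x$, the map $P$ is the constant projection onto $\wedge^k\fg_x$ followed by the map $P$ of the wall representation. So the potential $r-Pr$ is regular at $x$, and Lemma \ref{hartogs} applies. The last assertion follows from the slice chart and \eqref{triv}.
\end{proof}

\begin{theorem}\label{purity}
\begin{enumerate}
\item Let $V=\RR^p\oplus V'$, with $\RR^p$ trivial and $V'$ a wall representation. The kernel of the symbol of $K\ltimes V$ is $C^\infty(\RR^p)\otimes E^k(V')$.
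\item Suppose that all wall representations of $\Gpd$ are split in degree $k$. If a class in $\Rm^k$ has zero symbol and vanishes near every wall point, then it is zero.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The graded $\CC[q]$-module $E^k(V')$ is finitely generated and supported at $q=0$, so it is finite dimensional. A smooth cycle $\pi$ with zero symbol has no component along $\RR^p$. It is thus a smooth family of cycles on $V'$ with zero symbol. The classes of its Taylor coefficients along $\RR^p$ define an element of $C^\infty(\RR^p)\otimes E^k(V')$. Every element arises in this way, and exact cycles give zero.

If the element is zero, then $\partial r=\pi$ has a formal solution at each point of $\RR^p$. It also has one at all other points, since they are principal. By (A1), $\pi$ is exact.

(2) We may assume $\Gpd=K\ltimes V$, and argue by induction on the dimension and the number of components of $K$. Then a representing cycle $\pi$ is exact near each point outside $V^K$. By (A1) and translation along $V^K$, it suffices to show that each homogeneous term $\pi_j$ of its Taylor series at $0$ is exact. These terms are polynomial cycles with zero symbol.

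Let $x$ be a wall point. For $t>0$ the point $tx$ is a wall point too, so the cycle $(v,\xi)\mapsto\pi(tv,\xi)$ is exact near $x$. Its $n$-jet at $x$ therefore lies in the image of $\partial$ on $n$-jets, which is a fixed finite dimensional space. Expanding in $t$, we see that the same is true for $\pi_j$, for every $n$.

By Krull's intersection theorem, $\pi_j$ lies in the image of $\partial$ over the local ring of $V_\CC$ at $x$. The set of points where this fails is closed and $G$-stable, and it misses the closed orbit $Gx$. Hence $a\pi_j=\partial r$ for some $a\in\cO$ with $a(x)\neq0$ and some polynomial $r$, which we make equivariant by averaging. Now Lemma \ref{pot} shows that $\pi_j$ is exact.
\end{proof}

\section{Reduced space for walls of multiplicity at most two}\label{small}

\textbf{Convention.} In this section all walls have multiplicity at most $2$. This condition passes to slice representations and to the identity component of the group.

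\subsection{Injectivity of the symbol}

\begin{lemma}\label{smallwall}
A wall representation with $m\leqslant2$ is split in every degree, and $E^k=0$ for all $k$.
\end{lemma}
\begin{proof}
If $m=0$, then $P=\mathrm{id}$ and all potentials vanish. Otherwise we may assume that $K$ is connected. Write $\fk=\fk_0\oplus\so(m+1)$, where the ideal $\fk_0$ acts trivially. The covariants in $\wedge^\bullet\fg$ are the tensor product of $(\wedge^\bullet\fk_0)^K$ with those of $\so(m+1)$, and $P$ and $\partial$ act on the second factor only.

For $\so(2)=\RR e$, a $\CC[q]$-basis of covariants is $1,e$. The projection $P$ fixes $1$ and kills $e$, and $\partial e=\langle ex,\xi\rangle$. For $\so(3)=\RR^3$, a basis is $1,x,*x,*1$. Here $P$ fixes the first two and kills the last two, and up to sign
\[
\partial(*x)=x\times(x\times\xi),\qquad \partial(*1)=*(x\times\xi).
\]
So the representation is split. The images under $\partial$ of the basis elements killed by $P$ have distinct exterior degrees, and none is divisible by $q$. Hence the potential of a polynomial cycle has no pole along $q=0$.
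\end{proof}

By Theorem \ref{purity}, the symbol in Theorem \ref{A} is injective.

\subsection{Lifting polynomial derivations}
The main step towards surjectivity is the following.

\begin{proposition}\label{lift}
The symbol $R^k(V)\to D^k(V)$ is surjective.
\end{proposition}

We will glue local lifts over $V_\CC\setminus\cN$. There is no obstruction when $c\geqslant3$, and the next two lemmas deal with $c=2$.

\begin{lemma}\label{circle}
If $K$ is connected, $c=2$ and $d\geqslant3$, then $\dim V=4$ and $K$ acts through a circle.
\end{lemma}
\begin{proof}
Lemma \ref{codim} gives $d=3$, $\ell=1$ and $z=0$. A real $\su(2)$-module without zero weights has dimension divisible by $4$, whereas $\dim Y=\dim\bar K+3$. So $\bar K$ is a circle and $\dim Y=4$. Then $\cN\cap Y_\CC=Y_+\cup Y_-$, the union of the planes of positive and of negative weight.

Let $C$ be a component of $\cN$ of codimension $2$. It is $G$-stable. By (A4), $\mathbb P(C)\cap\mathbb P(Y_\CC)$ is nonempty and connected, so it lies in exactly one of the disjoint lines $\mathbb P(Y_\pm)$. Therefore no element of $N_K(\fh)$ interchanges $Y_+$ and $Y_-$. Equivalently, $N_K(\fh)$ commutes with $\bar K$ on $Y$.

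Suppose that $x$ is a wall point of multiplicity $2$. After conjugation, $\fh\subset\fk_x$ is the stabilizer of a unit vector $e\in N'_x=\RR^3$. We have $x\neq0$, because $N_x^{K_x}$ is a plane and $V^K=0$. Since $z=0$, it follows that
\[
Y=\bar\fk x\oplus N_x^{K_x}\oplus\RR e .
\]
Choose $w\in K_x$ with $we=-e$. It normalizes $\fh$, so it commutes with $\bar K$ and fixes the first two summands. Its $(-1)$-eigenspace in $Y$ is then the line $\RR e$, which must be $\bar K$-stable. This contradicts $z=0$.

Thus all multiplicities are at most $1$. The projection $P_y\colon\fg\to\fg_y$ is then constant on the slice at each wall point. By Lemma \ref{hartogs} it is polynomial in $y$. It is homogeneous of degree zero, hence constant. So $\fh$ is an ideal acting trivially, and $V=Y$.
\end{proof}

For $\sigma\in I^j(V)$, put $\nabla\sigma(x,\xi)=d_x\sigma(\xi)$. Differentiate $\iota_{\mu(x,\xi)}\sigma(x)=0$ with respect to $x$ in the direction $\xi$. Since $\mu(\xi,\xi)=0$, we find that $\nabla\sigma$ is a cycle. So is $\tau\wedge\nabla\sigma$ for any $\tau\in I^\bullet(V)$.

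\begin{lemma}\label{ranktwo}
Let $K$ be connected and $d=2$. Let $\pi_a$ be cycles on sets $V_a$ covering $V_\CC\setminus\cN$, with exact differences. Then some polynomial cycle has the same symbol as the $\pi_a$.
\end{lemma}
\begin{proof}
The kernel $\fk_0$ of the action only contributes a tensor factor $(\wedge^\bullet\fk_0)^K$, so assume that the action is effective. By (A5), $K$ lies in the isotropy group $K'$ of a symmetric space of rank two and has the same orbits. Let $\fh'$ be the principal isotropy algebra of $K'$. The cases with multiplicities at most $2$ are:
\begin{enumerate}
\item[(a)] those with $\fh'=0$;
\item[(b)] the adjoint representations of semisimple groups of rank two;
\item[(c)] $\SO(3)$ on $\RR^3\oplus\RR$, $\SO(3)\times\SO(2)$ on $\RR^3\oplus\RR^2$, and $\SO(4)\times\SO(2)$ on $\RR^4\otimes\RR^2$.
\end{enumerate}
At a wall point $x$ of multiplicity $2$, the algebra $\fk'_x$ is the sum of $\so(3)$ and an abelian ideal. As $K_x$ is transitive on $S^2$, this $\so(3)$ lies in $\fk$. In each case $\fh'$ is spanned by its intersections with these subalgebras. Hence $\fh=\fh'$ and $K=K'$.

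Let $\fa\subset V$ be a Cartan subspace, with Weyl group $\mathsf W$. Since $\mu$ vanishes on $\fa\times\fa$, the $\pi_a$ restrict to a single $\wedge^{k-1}\fh$-valued $1$-form $\alpha$ on $\fa_\CC\setminus\{0\}$. This form is $\mathsf W$-equivariant, and it is polynomial by Hartogs' theorem. It determines the symbol, because gradients of invariants are tangent to $\fa$. It is therefore enough to write $\alpha$ as a sum of restrictions of cycles $\tau\wedge\nabla\sigma$. For $k=1$ this is Solomon's theorem \cite{Sol}: the differentials of basic invariants $f_1,f_2$ generate the invariant $1$-forms. This settles (a).

In case (b) we have $\fh=\fa=\CC$, with coordinate $\zeta$, and $\mathsf W$ is dihedral of order $2g$. Take $f_1=|\zeta|^2/2$ and $f_2=\operatorname{Re}\zeta^g$. Their extensions to $\fk$ have gradients $\sigma_1,\sigma_2\in I^1(V)$. For $k=2$ we view $\alpha$ as an equivariant map $\fa\to\operatorname{End}\fa$ and split it into three parts (compare \cite{RS}).
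\begin{itemize}
\item The scalar part is an invariant multiple of $d\sigma_1$.
\item The skew part has an anti-invariant coefficient, so it is an invariant multiple of $\sigma_1df_2-\sigma_2df_1$.
\item The traceless symmetric part is a combination of monomials $\zeta^u\bar\zeta^v$ with $u-v\equiv2\pmod g$. Over the invariants these are generated by $\zeta^2$ and $\bar\zeta^{g-2}$, which are proportional to the traceless parts of $\sigma_1df_1$ and $d\sigma_2$.
\end{itemize}
For $k=3$ we have $\alpha(\xi)=Z\wedge\xi$ for an invariant vector field $Z$. By Solomon's theorem, $\alpha$ is then a combination of the $\sigma_i\wedge d\sigma_1$.

In case (c), $\fh$ is a line and only $k=2$ remains. Let $\sigma\in I^1(V)$ be the $\RR^3$-component in the first two cases, and $\sigma(u,v)=*(u\wedge v)$ in the third. In standard coordinates on $\fa$, it restricts to $\delta=x_1$, $x_1$ and $x_1x_2$ respectively. The form $\alpha$ transforms under $\mathsf W$ as $\delta$ does. In the first two cases, parity gives $\alpha=\phi\,d\delta+\delta\beta$ with $\phi$ and $\beta$ invariant. In the third case,
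\[
\alpha=x_2\,F(x_1^2,x_2^2)\,dx_1+x_1\,F(x_2^2,x_1^2)\,dx_2 .
\]
Writing $F(x_1^2,x_2^2)=\phi+\psi x_1^2$ with $\phi,\psi$ invariant, we get $\alpha=\phi\,d\delta+\psi\delta\,(x_1dx_1+x_2dx_2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
We use induction on $K$. By \eqref{triv} we may assume $V^K=0$ and $V\neq0$. Let $D\in D^k(V)$.

If $d=1$, then $\cO=\CC[q]$, and $Dq$ vanishes at $0$ by \eqref{adm}. Write $Dq=\sum_{j>0}\sigma_j$ with $\sigma_j$ homogeneous of degree $j$. Then $\sum_j\nabla\sigma_j/2j$ has symbol $D$.

Let $d\geqslant2$, so that $c\geqslant2$. Every nonzero closed orbit has a proper stabilizer. By Lemma \ref{slice} and the induction hypothesis, $D$ is a symbol in the corresponding slice chart. By faithful flatness, $V_\CC\setminus\cN$ is covered by sets $V_a$ carrying cycles $\pi_a$ with symbol $D$. Let $r_{ab}$ be the potential of $\pi_a-\pi_b$. Lemmas \ref{pot} and \ref{smallwall}, applied after clearing denominators, show that it is regular on $V_{ab}$. By uniqueness of potentials, $(r_{ab})$ is a \v Cech cocycle.

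Suppose that $r_{ab}=r_a-r_b$ with covariants $r_a$ regular on $V_a$. Then the cycles $\pi_a-\partial r_a$ glue, and they extend across $\cN$ to the required cycle. If $c\geqslant3$, such $r_a$ exist: the structure sheaf of $V_\CC\setminus\cN$ has no first cohomology, and we can average over $K$.

If $c=2$, it is enough to find a $K^0$-invariant polynomial cycle with the same symbol as the $\pi_a$, and then to average. For $d=2$ this is Lemma \ref{ranktwo}. For $d\geqslant3$, the group $K^0$ acts through a circle on $\RR^4$, by Lemma \ref{circle}. The $r_{ab}$ then take values in the constant space $(\wedge^k\fg)^{G^0}$, and form a cocycle on the complement of the vertex in $V_\CC\git G^0$. This quotient is Cohen--Macaulay of dimension $3$, so the cocycle is a coboundary.
\end{proof}

\subsection{The smooth case}

\begin{proof}[Proof of Theorem \ref{A}]
Only surjectivity remains. Assume $\Gpd=K\ltimes V$ and use induction on $K$. Let $D\in\cD^k$, and let $p_i$ generate the invariant polynomials. Smooth invariants are smooth functions of the $p_i$ \cite{Sch75}. So, by \eqref{adm}, we have to solve
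\[
\partial\pi=0,\qquad \pi(dp_i)=Dp_i .
\]
By induction there is a solution near every point outside $V^K$. By (A1) and translation, it suffices to find a formal solution at $0$.

For $f$ homogeneous of degree $e$, let $D_jf$ be the Taylor term of $Df$ of degree $e+j$, and extend $D_j$ linearly. Suppose that $f$ is an invariant polynomial with $d_xf=0$. For $t>0$ the function $f_t(v)=f(v/t)$ is critical at $tx$, so $(Df_t)(tx)=0$. The coefficient of $t^j$ in this identity is $(D_jf)(x)=0$. Thus $D_j\in D^k(V)$.

By Proposition \ref{lift}, $D_j$ is the symbol of a polynomial cycle, which we may take real and homogeneous of degree $j+1$. The sum of these cycles is a formal solution.
\end{proof}

\begin{corollary}
Let $K$ be compact and connected, with maximal torus $\mathbb T$ and Weyl group $\mathsf W$. For the conjugation groupoid $K\ltimes K$ and all $k\geqslant1$,
\[
\Rm^k\cong\bigl(\mathfrak X(\mathbb T)\otimes\wedge^{k-1}\mathfrak t\bigr)^{\mathsf W}.
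\]
\end{corollary}
\begin{proof}
The slices are adjoint representations, so Theorem \ref{A} applies. Restricting cycles to $T^*\mathbb T\subset T^*K$ defines a map from left to right. It is injective, since the restriction determines the symbol.

In the left trivialization, $\cI^j$ is the space of invariant horizontal $j$-forms on $K$, and this restricts isomorphically to $\Omega^j(\mathbb T)^{\mathsf W}$ \cite{Mi}. So each element $Z$ of the right side defines an element $f\mapsto Z(f|_{\mathbb T})$ of $\cD^k$. Any cycle with this symbol restricts to $Z$.
\end{proof}

\section{Exceptional walls}\label{exc}

We now allow arbitrary multiplicities. The possible types are listed in (A5).

\subsection{The case $k>\dim H+1$}

\begin{proof}[Proof of Theorem \ref{C}]
Here $\wedge^{k-1}\fh=\wedge^k\fh=0$. So the symbol vanishes and all walls are split in degree $k$. By Theorem \ref{purity}, we need only show that $E^k(V)=0$ for each wall representation $V=\RR^{m+1}$.

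The map $\partial$ is injective on $\wedge^k\fg$ at all points where $\dim\fg_y\leqslant\dim H+1$, so potentials are regular there. It is thus enough to show that the general point of each component of the quadric $q=0$ has an orbit of dimension at least $m-1$. This is clear for $m\leqslant1$. For $m\geqslant2$ the quadric is irreducible, and every type contains one of the following.
\begin{itemize}
\item The groups $\SO(n)$, $G_2$ and $\Spin(7)$ are transitive on oriented $2$-planes. These planes form the projective quadric, which has complex dimension $m-1$.
\item For $\Spin(9)$, the stabilizer $\Spin(7)$ of a unit vector has cohomogeneity $2$ on the complement $\RR^7\oplus\RR^8$. So $\Spin(9)$ has an orbit of real codimension at most one in the projective quadric, and its complexification has an open orbit.
\item For $\SU(n)$ with $n\geqslant3$, the group $\mathrm{SL}_n(\CC)$ is transitive on pairs of a nonzero vector and a nonzero covector annihilating it.
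\item For $\Syp(n)$ with $n\geqslant2$, the complex group is transitive on independent isotropic pairs in $\CC^{2n}$. For $n=1$, nonzero null vectors have orbits of dimension $2=m-1$.\qedhere
\end{itemize}
\end{proof}

\subsection{The case $k=2$}

\begin{proposition}\label{table}
Let $K$ be a connected group acting effectively and transitively on the unit sphere of $V$, with $\fh$ semisimple or zero. Then $R^2(V)=E^2(V)$ is killed by $q$ and has the dimension listed in Theorem \ref{B}.
\end{proposition}
\begin{proof}
We have $I^1=I^2=0$. Let $\mathcal M$ be the module of covariants in $\wedge^2\fk$, and $\mathcal Z$ the module of cycles. Both are graded free $\RR[q]$-modules, and $\partial\colon\mathcal M\to\mathcal Z$ is injective with torsion cokernel $R^2(V)$. Both therefore have rank $\nu=\dim(\wedge^2\fk)^H$. Each is closed under division by $q$ among polynomial maps. So in either module, any $\nu$ homogeneous elements that are linearly independent modulo $q$ form a basis.

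We regard elements of $\wedge^2\fk$ as skew forms or as skew operators on $\fk$, and ignore nonzero constant factors. The groups $\SO(2)$ and $\SU(2)$ are covered by the preceding proof. For the others we have:
\[
\begin{array}{l|l|c}
K&\fk\text{ as an }H\text{-module}&\nu\\ \hline
\SO(n),\ n\geqslant5&\so(n-1)\oplus\RR^{n-1}&0\\
\Spin(7)&\fg_2\oplus\RR^7&0\\
\Spin(9)&\so(7)\oplus\RR^7\oplus\RR^8&0\\
\SO(4)&\RR^3\oplus\RR^3&1\\
G_2&\su(3)\oplus\CC^3&1\\
\SU(3)&\su(2)\oplus\CC^2\oplus\RR&3\\
\SU(n),\ n\geqslant4&\su(n-1)\oplus\CC^{n-1}\oplus\RR&1\\
\Syp(n),\ n\geqslant2&\fsp(n-1)\oplus\HH^{n-1}\oplus\RR\oplus\RR\oplus\RR&6\\
\Syp(n)\Syp(1),\ n\geqslant2&\fsp(n-1)\oplus\HH^{n-1}\oplus\fsp(1)\oplus\fsp(1)&1
\end{array}
\]

$\bullet$ For $\SO(4)$ we have $\mu=x\wedge\xi$. Put $B_x\omega=x\wedge\iota_x\omega$ and $r=[*,B_x]$. Since $B_x\mu=q\mu$ and $B_x{*\mu}=0$, we get $\partial r=q\,{*\mu}$. The quadratic covariant $r$ is not divisible by $q$, because $(\wedge^2\fk)^K=0$. So $r$ generates $\mathcal M$, the cycle $*\mu$ generates $\mathcal Z$, and $R^2(V)=\RR$.

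$\bullet$ For $G_2$, let $\varphi$ be the invariant $3$-form, and put
\[
r(a,b)=\varphi(x,ax,bx),\qquad \pi(b)=\varphi(x,\xi,bx).
\]
As $H$ is irreducible on $x^\perp$, the vector $\mu x$ is a nonzero constant multiple of $q\xi-\langle x,\xi\rangle x$. Hence $\partial r=q\pi$. Neither $\fg_2$ nor $\wedge^2\fg_2$ contains $\RR^7$; the latter has irreducible summands of dimensions $14$ and $77$. So neither $\pi$ nor $r$ is divisible by $q$, and $R^2(V)=\RR$.

$\bullet$ For $\SU(n)$, $\mu$ is the traceless part of $\xi x^*-x\xi^*$. The covariant $r_0=\operatorname{ad}(ixx^*)$ satisfies
\[
\partial r_0\equiv 2i\langle x,\xi\rangle\,xx^*\not\equiv0\pmod q .
\]
So $R^2(V)=0$ for $n\geqslant4$. For $n=3$ and $\lambda\in\CC$, put
\[
r^\lambda(a,b)=\operatorname{Re}\bigl(\lambda\det(x,ax,bx)\bigr),\qquad \pi^\lambda(b)=\operatorname{Re}\bigl(\lambda\det(x,\xi,bx)\bigr).
\]
Since $\mu x\in q\xi+\CC x$, we have $\partial r^\lambda=q\pi^\lambda$. For $\lambda\neq0$ these maps are nonzero and harmonic in $x$, hence not divisible by $q$. Thus $r_0,r^1,r^i$ is a basis of $\mathcal M$, and $\partial r_0,\pi^1,\pi^i$ is a basis of $\mathcal Z$. It follows that $R^2(V)=\RR^2$.

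$\bullet$ For $\Syp(n)$ we have $\mu=\xi x^*-x\xi^*$. Put $w=x^*\xi\in\HH$, and $\sigma_u=xux^*$ for $u\in\operatorname{Im}\HH$. Then
\[
\partial(\operatorname{ad}\sigma_u)\equiv\sigma_{uw+\bar wu}\pmod q,\qquad \partial(\sigma_u\wedge\sigma_v)=q\,\pi_{u,v},
\]
where $\pi_{u,v}=\langle u,w\rangle\sigma_v-\langle v,w\rangle\sigma_u$. As $n\geqslant2$, a general complex null vector is a $2n\times2$ matrix of rank $2$. At such a vector, $\xi\mapsto w$ is surjective and $u\mapsto\sigma_u$ is injective. Hence the three quadratic covariants $\operatorname{ad}\sigma_u$ and the three quartic covariants $\sigma_u\wedge\sigma_v$ form a basis of $\mathcal M$. The six cubic cycles $\partial(\operatorname{ad}\sigma_u)$ and $\pi_{u,v}$ are independent modulo $q$, as one sees by taking first $w=1$ and then $w$ imaginary. They form a basis of $\mathcal Z$, and $R^2(V)=\wedge^2\operatorname{Im}\HH=\RR^3$.

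$\bullet$ For $\Syp(n)\Syp(1)$, take $r=\sum_{u\in\{i,j,k\}}\sigma_u\wedge u$, where the second factor lies in $\fsp(1)$. The $\fsp(n)$-component of $\partial r$ is $\sigma_{\operatorname{Im}w}\not\equiv0\pmod q$. So $R^2(V)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $\fh$ has no invariants in $\wedge^1\fh$ or $\wedge^2\fh$, the symbol vanishes and all walls are split in degree $2$. At a wall point $x$, the ideal of $\fk_x$ that acts trivially is an ideal of $\fh$. It is therefore semisimple or zero, and it does not contribute to \eqref{cx} for $k=2$. Hence $E^2(N'_x)$ is the $K_x/K_x^0$-fixed part of the space computed in Proposition \ref{table}, and it is zero if $m=0$.

This space is killed by $q$. So Theorem \ref{purity}(1) shows that, near a wall $W$, the sheaf $\Rm^2$ is the sheaf of sections of a vector bundle $\cE_W$ on $W$ with this fibre. Restriction to the walls is injective by Theorem \ref{purity}(2). A section with compact support in $W$ extends by zero to $X$.
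\end{proof}

\begin{proof}[Proof of Corollary \ref{Poisson}]
(1) We have $\Rm^2=\cI^2=0$, so $T$ is bijective on bivectors. As $T$ preserves brackets, $T(r)$ is Poisson exactly when $[r,r]\in\cI^3$. By \cite{BCLX}, $(+1)$-shifted Poisson structures are quasi-Poisson structures $(\Pi,\Lambda)$ modulo twists by $r\in\Gamma(\wedge^2A)$, and such a twist adds $T(r)$ to $\Pi$. Each class thus has a unique representative with $\Pi=0$. For this representative the defining equations reduce to $T(\Lambda)=0$.

(2) If $\fh$ has a nonzero centre, then $\fh^H\neq0$. Near a principal point, $\Rm^2$ consists of the $\fh^H$-valued vector fields on $X$, and those with compact support extend by zero. As $\dim X>0$, we get $\Rm^2\neq0$. The remaining case is Theorem \ref{B}.
\end{proof}

\appendix
\section{Classical results used in the paper}\label{app}

\textbf{(A1)} \cite[Chapter VI]{Mal} Let $Q$ be a matrix of polynomials on $\RR^n$ and $b$ a smooth vector-valued function. If $Qu=b$ has a formal power series solution at every point, then it has a smooth solution. For a system equivariant under a compact group, averaging gives an equivariant solution.

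\textbf{(A2)} \cite{Lu73,Lu75} Let $y\in V_\CC$ have closed $G$-orbit and stabilizer $L$, and let $S$ be an $L$-stable complement of $\fg y$. There is $a\in\CC[S]^L$ with $a(0)\neq0$ such that $S_a\git L\to V_\CC\git G$ is \'etale and $G\times_LS_a$ is the pullback of $V_\CC$ along it. The points of $V_\CC^L$ with closed orbit and stabilizer $L$ form a Zariski open subset of $V_\CC^L$. The images of these subsets are the finitely many strata of $V_\CC\git G$. For any reductive subgroup $L$, the map $V_\CC^L\git N_G(L)\to V_\CC\git G$ is finite.

\textbf{(A3)} \cite{KN} A $G$-orbit in $V_\CC$ is closed if and only if it contains a point $u+iv$ with $u,v\in V$ and $v\perp\fk u$. The stabilizer of such a point is $(K_u\cap K_v)_\CC$.

\textbf{(A4)} \cite{FH} Two irreducible subvarieties of $\mathbb P^n$ whose dimensions add up to more than $n$ have nonempty connected intersection.

\textbf{(A5)} The compact connected linear groups transitive on a sphere of positive dimension are $\SO(n)$, $\mathrm U(n)$, $\SU(n)$, $\Syp(n)$, $\Syp(n)\mathrm U(1)$, $\Syp(n)\Syp(1)$, $G_2$, $\Spin(7)$ and $\Spin(9)$, in their standard or spin representations \cite{MS,Bo}. A compact connected linear group of cohomogeneity two is contained in, and has the same orbits as, the connected isotropy group of a symmetric space of rank two \cite{HL,St}. Here Euclidean factors are allowed and carry the trivial action.

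\end{document}
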